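# Uniqueness for the abrupt p–n junction, and multiplicity without junctions, in one-dimensional drift–diffusion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the number of steady states of the classical one-dimensional Poisson–Nernst–Planck (van Roosbroeck) system without recombination. An abrupt junction with ohmic contacts has exactly one steady state, for all doping levels, layer widths, voltages and Debye lengths. The same holds for every monotone doping profile in reverse bias, and for the undoped system with arbitrary Dirichlet data. Uniqueness fails with three layers: for each $k\ge3$ there is a positive increasing $k$-layer profile with at least $2k-3$ steady states. In particular, the number of sign changes of the doping gives no bound on the number of steady states.

## 1. The problem and the results

Let $\varepsilon>0$. Let $Q$, the doping or permanent charge, be bounded and measurable on $[0,1]$ and continuous at the endpoints. We seek densities $p,n>0$, a field $E$ and constants $a,b$ such that

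$$
p'=pE-a,\qquad n'=-nE+b,\qquad \varepsilon^2E'=\rho:=p-n+Q. \tag{1}
$$

The values $p(i)=p_i>0$ and $n(i)=n_i>0$ $(i=0,1)$ are prescribed, as is the bias

$$
V=\int_0^1E\,dx+\ln(p_0/p_1).
$$

The two electric currents are $D_pa$ and $D_nb$, so arbitrary constant diffusivities are covered. Integrating (1) gives

$$
a\int_0^1\frac{dx}{p}=V,\qquad b\int_0^1\frac{dx}{n}=V+\ln\frac{p_1n_1}{p_0n_0}. \tag{2}
$$

The contacts are *neutral* if $\rho(0)=\rho(1)=0$. They are *ohmic* if in addition $p_0n_0=p_1n_1=\nu$. A monotone profile is *reverse biased* if $Q$ is nonincreasing and $V\ge0$, or nondecreasing and $V\le0$.

### Previous results

Existence for all $V$ and uniqueness near equilibrium are classical [8, 10, 11]. Far from equilibrium, the long-standing question is which profiles have a unique steady state. The traditional expectation is that a diode does, and that multiplicity comes from alternating signs of $Q$, as in a thyristor. The best results I know are the following.

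* **Diodes.** Alabau [1, 2] obtained uniqueness theorems with no smallness assumption on $V$ for *symmetric* diodes. For example, [1] proves local uniqueness of symmetric solutions at any reverse bias. In [3] she proved existence and uniqueness for general devices when the *current* is prescribed instead of $V$.
* **Zero doping.** Park and Jerome [14] proved uniqueness for a special class of "simple" boundary conditions. Liu and Xu [9] treated the limit $\varepsilon\to0$. Constantin, Ignatova and Lee [5] proved global stability, hence uniqueness, for weak currents. They note that nonequilibrium steady states are not known to be unique in general.
* **Multiplicity.** Mock [12] found three solutions numerically for a device with three junctions. Profiles of alternating sign were studied asymptotically and numerically in [6, 15, 16]. Alabau [4] constructed data with multiple solutions for small $\varepsilon$ from the electroneutral limit. Eisenberg and Liu [7] reported multiple numerical roots of the limiting matching system for the non-monotone profile $(0,Q,0)$.

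### New results

**Theorem A.** *For every $\varepsilon>0$, problem (1) has exactly one solution in each of the following cases.*

1. *$Q=Q_L$ on $[0,x_J)$ and $Q=Q_R$ on $(x_J,1]$, with arbitrary $Q_L,Q_R\in\mathbb R$ and $x_J\in(0,1)$; the contacts are ohmic; $V$ is arbitrary.*
2. *$Q$ is monotone and reverse biased, and the contacts are ohmic.*
3. *$Q\equiv0$, and $p_0,n_0,p_1,n_1>0$ and $V$ are arbitrary.*

**Theorem B.** *For every $k\ge3$ there are a number $\nu>0$, a positive increasing step function $Q$ with $k$ layers, and an interval $\mathcal V\subset(0,\infty)$ of positive length with the following property. For all small $\varepsilon$ and all $V\in\mathcal V$, problem (1) with ohmic contacts has at least $2k-3$ solutions.*

*Moreover, for each $R$ there is $\delta>0$ such that the same conclusion holds for all $\varepsilon<\delta$ and all profiles $\tilde Q$ with $\|\tilde Q\|_\infty\le R$ and $\|\tilde Q-Q\|_{L^1}<\delta$.*

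Thus three is exactly the least number of layers that permits non-uniqueness with ohmic contacts, and the restriction to reverse bias in A(2) is necessary. We may take $\tilde Q$ smooth, positive and strictly increasing. By inserting a thin negative layer at $x=0$, we may also take it to be a monotone p–n diode. Both classes therefore admit arbitrarily many steady states.

### Method

The starting point is an idea of Mofidi and Liu [13], who study the reversal potential in the limit $\varepsilon\to0$. They fix the current at zero and use the geometric mean $\sqrt{pn}$, which does not jump across Debye layers. The matching problem becomes one strictly monotone equation, and the voltage is read off afterwards.

In Section 5 we make this reduction at every current and compute the resulting voltage for a family of profiles. This gives Theorem B. At positive $\varepsilon$ the current still parametrizes all solutions, as in [3]. Theorem A then reduces to showing that $dV/dI$ never vanishes, which we do by new comparison arguments.

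## 2. The current as a parameter

Put $I=a+b$ and $\Phi(x)=\int_0^xE$. We use two symmetries of (1).

* The *reflection* replaces $(p,n,E,Q)(x)$ by $(p,n,-E,Q)(1-x)$. It changes the signs of $a,b,V$.
* The *swap* replaces $(p,n,E,Q)(x)$ by $(n,p,E,-Q)(1-x)$. It exchanges $a$ and $b$. It preserves $I$, $\int E$ and the direction of monotonicity of $Q$.

We also use *cooperativity*: a linear system $y'=C(x)y+s(x)$ with $s\ge0$ and nonnegative off-diagonal entries preserves $y\ge0$ as $x$ increases.

**Lemma 1.** *If $\|Q\|_\infty$, $|V|$, $|\ln p_i|$ and $|\ln n_i|$ are bounded, then $\Phi,\ln p,\ln n,a,b$ are bounded independently of $\varepsilon$. A solution exists for every $V$.*

*Proof.* The functions $U=pe^{-\Phi}$ and $W=ne^{\Phi}$ satisfy

$$
U'=-ae^{-\Phi},\qquad W'=be^{\Phi},\qquad \varepsilon^2\Phi''=Ue^{\Phi}-We^{-\Phi}+Q. \tag{3}
$$

So $U$ and $W$ lie between their boundary values. Hence $\Phi''$ has the sign of $\Phi$ wherever $|\Phi|$ is large. This bounds $\Phi$, and then $\ln p,\ln n,a,b$.

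Existence follows by the classical argument. Given $\Phi$, solve the first two equations of (3) with their boundary values. Then solve the monotone third equation for a new $\Phi$. By the bounds just obtained, Schauder's theorem applies to this map. ∎

The linearization of (1) with fixed boundary densities is

$$
\begin{gathered}
P'=EP+pu-\alpha,\qquad N'=-EN-nu+\beta,\qquad \varepsilon^2u'=P-N,\\
P=N=0\ \text{ at } x=0,1.
\end{gathered} \tag{4}
$$

Here $P,N,u,\alpha,\beta$ are the variations of $p,n,E,a,b$.

**Lemma 2.** *Consider (4) with any continuous coefficients $E$ and $p,n>0$.*

1. *If $\alpha+\beta=0$, the solution is zero.*
2. *If $\alpha+\beta=1$, then $\alpha,\beta>0$, and $PN>0$ wherever $u\le0$. In particular $u(0),u(1)>0$.*
3. *If $\alpha+\beta=1$ and $z$ minimizes $u$ on a connected component of $\{u\le0\}$, then $P(z)=N(z)$ and $2E(z)P(z)\ge1$.*

*Proof.* We first exclude $\alpha<0<\beta$. In that case the two implications

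$$
u\ge0\Rightarrow P>0,\qquad u\le0\Rightarrow N>0
$$

hold for small $x>0$, and one of them fails at $x=1$. Let $x_*>0$ be the first point of failure.

Suppose $P\le0\le u$ at $x_*$. If $P(x_*)=0$, then $P'(x_*)>0$. So in any case $P<0$ just to the left of $x_*$. There the implications give $u<0$ and $N>0$, hence $u'<0$. This forces $u(x_*)<0$, a contradiction.

If instead $N\le0$ and $u\le0$ at $x_*$, the same reasoning gives $N<0$, $u>0$, $P>0$ and $u'>0$ just to the left. This is again a contradiction. Changing all signs excludes $\beta<0<\alpha$.

(1) We now have $\alpha=\beta=0$. If $u(0)>0$, cooperativity gives $(P,u,-N)\ge0$, and $(Pe^{-\Phi})'=pue^{-\Phi}$ gives $P(1)>0$. Similarly $u(0)<0$ is impossible. So $u(0)=0$ and the solution vanishes.

(2) We know that $\alpha,\beta\ge0$. Suppose $u\le0$ and $P\le0\le N$ at a point $x<1$. By cooperativity, $(-P,-u,N)\ge0$ on $[x,1]$. There

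$$
(Pe^{-\Phi})'\le-\alpha e^{-\Phi},\qquad (Ne^{\Phi})'\ge\beta e^{\Phi},
$$

so $P(1)<0$ or $N(1)>0$, a contradiction. If $u\le0$ and $N\le0\le P$ at a point $x>0$, apply the same argument backwards to $(P,-u,-N)$. Hence $PN>0$ wherever $u\le0$.

If $\alpha=0$, then $P>0$ just to the right of $0$, and $u\le0$ at the next zero of $P$. This has just been excluded. The case $\beta=0$ is the same, with $-N$ in place of $P$.

(3) We have $u'(z)=0$ and $u''(z)\ge0$. This holds also for a one-point component, since $u$ then takes positive values arbitrarily near $z$ on both sides. Now use $\varepsilon^2u'=P-N$ and $\varepsilon^2u''=(p+n)u+E(P+N)-1$. ∎

Fix $\varepsilon$, $Q$ and the boundary densities, and let $V$ vary. Let $\mathcal I$ be the set of values of $I$ attained by solutions.

The difference of two solutions satisfies (4), with $E$ taken from one solution and $p,n$ from the other. By Lemma 2(1), each $I\in\mathcal I$ belongs to exactly one solution. The same lemma shows that, at fixed $I$, the shooting map $(E(0),a)\mapsto(p(1),n(1))$ has invertible derivative. So $\mathcal I$ is open and the solution depends smoothly on $I$. These facts go back to [3].

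Write $V(I)$ for the bias. Lemma 1 and the Arzelà–Ascoli theorem give:

**(C)** If $I_j\in\mathcal I$ and $V(I_j)$ is bounded, then a subsequence of $(I_j)$ converges to a point of $\mathcal I$.

**Lemma 3.** *If $V'\ne0$ on $\mathcal I\cap(0,\infty)$, then $\mathcal I\cap[0,\infty)$ is an interval containing $0$, and $V$ is strictly increasing on it.*

*Proof.* By (2), $V$ is bounded below for $I\ge0$, and large $V$ gives $I>0$. On any component of $\mathcal I\cap(0,\infty)$, the function $V$ is strictly monotone. It is therefore bounded near the end towards which it decreases. By (C) that end belongs to the open set $\mathcal I$, so it must be $0$. ∎

The classes in A(1) and A(3) are invariant under reflection. In A(2) we may assume that $Q$ is nonincreasing, and by (2) the current $I$ has the sign of $V$. Thus **to prove Theorem A it suffices to show $V'(I)\neq0$ for $I>0$.**

In Sections 3 and 4 we suppose the contrary. Let $(P,N,u,\alpha,\beta)$ be the derivative of the solution with respect to $I$, and put $\Psi(x)=\int_0^xu$. Our standing assumption is

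$$
I>0,\qquad \alpha+\beta=1,\qquad \Psi(1)=V'(I)=0. \tag{5}
$$

Since $u(0),u(1)>0$, the function $\Psi$ has a positive global maximum at some $x_+\in(0,1)$ and a negative global minimum at some $x_-\in(0,1)$.

## 3. Reverse bias

**Proposition 4.** *If $Q$ is nonincreasing and the contacts are neutral, then (5) is impossible.*

*Proof.* We first show $E\ge0$. On a maximal interval $(x_1,x_2)$ where $E<0$, we have $(p-n)'=(p+n)E-I<0$. So $E'$ is strictly decreasing there. But $E'(x_1+)\le0\le E'(x_2-)$, because each endpoint is a zero of $E$ or a neutral contact. This is a contradiction.

By the swap we may assume $\beta\ge\alpha$. Put $M=P+N-\varepsilon^2Eu$. Equations (1) and (4) give

$$
M'=\beta-\alpha-Qu\ge-Qu,\qquad M(1)\le0.
$$

Since $E\ge0$, Lemma 2(2) and (3) give $P,N>0$ on $\{u\le0\}$. Hence $M>0$ there, and

$$
\int_x^1Qu>0\quad\text{at every zero } x \text{ of } u. \tag{6}
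$$

Apply (6) to the last zero $z$ of $u$. Since $u>0$ on $(z,1]$, the function $Q$ is positive somewhere in $(z,1)$, and hence on all of $[0,z]$. Therefore $Qu\le Q^+u$ on $[0,1]$, where $Q^+=\max(Q,0)$.

The function $Q^+$ is nonnegative and nonincreasing. By the second mean value theorem, for some $\eta\in[x_+,1]$,

$$
\int_{x_+}^1Qu\le\int_{x_+}^1Q^+u=Q^+(x_+)\,\big(\Psi(\eta)-\Psi(x_+)\big)\le0 .
$$

This contradicts (6). ∎

This proves A(2), and settles the case $Q_L\ge Q_R$, $I>0$ of A(1).

## 4. Forward bias and the undoped problem

We continue to assume (5). The variations of the two quasi-Fermi potential drops are

$$
f=\Psi-P/p,\qquad g=\Psi+N/n .
$$

The functions $f,g,\Psi$ vanish at both endpoints and satisfy

$$
f'=\frac{\alpha+a(f-\Psi)}p,\qquad g'=\frac{\beta+b(\Psi-g)}n,\qquad \varepsilon^2\Psi''=p(\Psi-f)+n(\Psi-g). \tag{7}
$$

Write $\Psi_-=\Psi(x_-)<0$. If $a\le0\le b$, integrating (7) from $0$ gives $f,g>\Psi_-$. Then $P<0<N$ and $u=0$ at $x_-$, contrary to Lemma 2. The swap excludes $b\le0\le a$. So $a,b>0$, and we set

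$$
A=\alpha/a>0,\qquad B=\beta/b>0 .
$$

### 4.1 Three lemmas

**Lemma 5.** *At $x_-$ we have*

$$
\Psi<-B,\qquad Bn<N\le P<Ap,\qquad f<0 .
$$

*Let $J$ be the component of $\{u\le0\}$ containing $x_-$. Then $P,N>0$ on $J$, and there is $z\in J$ with $0<z\le x_-$, $P(z)=N(z)$ and $2E(z)N(z)\ge1$.*

*Proof.* If $\Psi\ge-B$ everywhere, then $g'+(b/n)g\ge0$, strictly near $0$. This gives $g(1)>0$, which is false. So $\Psi_-<-B$.

The function $v=g-B-\Psi_-$ satisfies $v'\ge-(b/n)v$ and $v(0)>0$, so $v>0$. At $x_-$ this says $N>Bn$. Similarly $\tilde v=f+A-\Psi_-$ satisfies $\tilde v'\le(a/p)\tilde v$ and $\tilde v(1)>0$, so $\tilde v>0$. At $x_-$ this says $P<Ap$. Also $\Psi''(x_-)\ge0$ gives $P\ge N$, and then $f=\Psi-P/p<0$.

Lemma 2(2) gives $P,N>0$ on $J$. Since $x_-$ minimizes $\Psi$, we have $u=0$ on $J\cap[x_-,1]$. So $u|_J$ has a minimum point $z\le x_-$, and Lemma 2(3) applies. ∎

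The next lemma carries information from the left contact into the device.

**Lemma 6 (barrier).** *Let $0<y\le1$, and let $h=c-\lambda p$ with constants $c,\lambda$. Assume that $h\equiv0$ or that $Q$ is constant on $[0,y]$. Assume also that $h(0)<A$ and $2h(0)\le A+B$, and that on $[0,y]$*

$$
h\ge0,\qquad h'\le0,\qquad \mathcal R:=(A-h)p+(h-B)n-(2h+\lambda p)\rho\ge0 .
$$

*Put $\xi(x)=\int_0^xh$. Then*

$$
f(y)>0\qquad\text{or}\qquad \Psi(y)>A-h(y)+\xi(y)E(y).
$$

*Proof.* Define

$$
\bar f=\frac{a\xi}{p},\qquad \bar\Psi=A-h+\xi E,\qquad \bar g=\frac{b\xi}{n}+A+B-2h .
$$

Differentiating and using (1), we find

$$
\bar f'=\frac ap(A+\bar f-\bar\Psi),\qquad \bar g'=\frac bn(B+\bar\Psi-\bar g)-2h' .
$$

Next use $\varepsilon^2(p''-Ep')=p\rho$, together with $\rho'=p'-n'$ where $Q$ is constant. This gives

$$
\begin{aligned}
\varepsilon^2\bar\Psi''&=(2h+\lambda p)\rho+\xi(p'-n'),\\
p(\bar\Psi-\bar f)&=(A-h)p+\xi p',\\
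n(\bar\Psi-\bar g)&=(h-B)n-\xi n'.
\end{aligned}
$$

(For $h\equiv0$ we take $c=\lambda=0$, and these identities hold for any $Q$.) Hence the differences $\varphi=\bar f-f$, $\psi=\bar\Psi-\Psi$ and $\chi=\bar g-g$ satisfy

$$
\varphi'=\frac ap(\varphi-\psi),\qquad \chi'\ge\frac bn(\psi-\chi),\qquad -\varepsilon^2\psi''+p(\psi-\varphi)+n(\psi-\chi)=\mathcal R\ge0 .
$$

Their initial values satisfy $\varphi(0)=0$, $\psi(0)>0$ and $\chi(0)\ge0$.

If the conclusion fails, then $\varphi(y)\ge0$ and $\psi(y)\ge0$. Suppose $\psi$ has a negative minimum $\psi_0$ on $[0,y]$; it is attained at an interior point. Integrating the first relation backwards from $y$ gives $\varphi>\psi_0$. Integrating the second forwards from $0$ gives $\chi>\psi_0$. The third relation then fails at the minimum point.

So $\psi\ge0$. But then $\varphi'\le(a/p)\varphi$, strictly near $0$, and hence $\varphi(y)<0$. This is a contradiction. ∎

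The last lemma carries information from $x_-$ to the left.

**Lemma 7.** *Let $0\le y<x_-$, and suppose $G:=1-2AEp\ge0$ on $[y,x_-]$.*

1. *We have $y>0$, and $Ap>Bn$ on $[y,x_-]$.*
2. *Let $0\le t\le A$. If $f(y)>0$ or $\Psi(y)>t$, then $(t+B)\,n(y)<A\,p(y)$.*

*Proof.* Set $F=Ap-Bn$, $Z=N-Ap$ and $D=n(g+B)-Ap$. From (1), (4), (7) and $\alpha+\beta=1$,

$$
F'+EF=-G,\qquad Z'+EZ=G-nu,\qquad D'+ED=G+b(B+\Psi). \tag{8}
$$

(1) By Lemma 5, $F(x_-)>0$ and $Z(x_-)<0$. So (8) gives $F>0$ on $[y,x_-]$ and $Z<0$ on $J\cap[y,x_-]$.

If the point $z$ of Lemma 5 satisfied $z\ge y$, we would have $1\le2EN<2AEp\le1$ at $z$. Hence $0<z<y$, and

$$
u\le0\quad\text{and}\quad 0<N<Ap\qquad\text{on }[y,x_-]. \tag{9}
$$

(2) We first show that $\Psi(y)>t$ under either hypothesis. Suppose $f(y)>0$. Since $f(x_-)<0$, the function $v=A-P/p=(p/a)f'$ is negative somewhere in $(y,x_-)$. By (9), $v'=(a/p)v-u\ge(a/p)v$, so $v(y)<0$. Thus $\Psi(y)=f(y)+A-v(y)>A\ge t$.

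Now suppose $(t+B)n(y)\ge Ap(y)$. By (9), $g(y)>\Psi(y)>t$, so $D(y)>0$. Let $x_1\in(y,x_-)$ be the first point after $y$ where $\Psi=-B$. By (8), $D(x_1)>0$. But at $x_1$ we have $D=n(g-\Psi)-Ap=N-Ap$, which is negative by (9). ∎

### 4.2 Proof of Theorem A(3)

Let $Q\equiv0$. By the swap we may assume $A\ge B$. Take $h\equiv B/3$ and $\lambda=0$ in Lemma 6. Then $\mathcal R=(A-B)p\ge0$, so for every $y\in(0,1]$,

$$
f(y)>0\qquad\text{or}\qquad\Psi(y)>A-\tfrac13B+\tfrac13B\,yE(y). \tag{10}
$$

Both $f$ and $\Psi$ are negative at $x_-$, so (10) forces $E(x_-)<0$. On the other hand, $E(z)>0$ by Lemma 5.

Let $y$ be the last zero of $E$ in $(z,x_-)$. Then $G\ge1$ on $[y,x_-]$. Also $E'(y)\le0$, which means $p(y)\le n(y)$. By (10), Lemma 7(2) applies with $t=A-B/3$. It gives $(A+\frac23B)\,n(y)<Ap(y)$, a contradiction. ∎

### 4.3 Proof of Theorem A(1)

It remains to treat $Q_L<Q_R$ with $a,b>0$. We first determine the shape of the solution.

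**Lemma 8.** *There is $x_p\in[0,x_J)$ such that $p'\le0$ on $[x_p,1]$. If $x_p>0$, then on $[0,x_p]$ we have $p'\ge0$, $n'>0$, $E>0$ and $\rho\le0$.*

*Proof.* In each layer,

$$
(p')'=Ep'+\varepsilon^{-2}p\rho,\qquad \rho'=p'+(-n'),\qquad(-n')'=-E(-n')+\varepsilon^{-2}n\rho .
$$

This linear system is cooperative forwards for $T=(p',\rho,-n')$ and backwards for $S=(p',-\rho,-n')$. At $x_J$ the functions $p',n'$ are continuous and $\rho$ jumps upwards. Since $\rho(0)=\rho(1)=0$, none of the following can occur at a point where $T\ne0$:

* (i) $T\ge0$ at $x<1$, which would give $\rho(1)>0$;
* (ii) $S\ge0$ at $x>0$, which would give $\rho(0)<0$;
* (iii) $T\le0$ at $x<1$ in the right layer, which would give $\rho(1)<0$;
* (iv) $S\le0$ at $x>0$ in the left layer, which would give $\rho(0)>0$.

At $x_J$ one-sided values are understood.

It follows that *no point satisfies $p'\ge0\ge n'$*. If $T\neq0$ at such a point, then (i) or (ii) occurs. If $T=0$, then $T$ vanishes on that whole layer. On the other side of $x_J$ we then have $p'=n'=0$ and $\rho\ne0$, so again (i) or (ii) occurs.

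Put $w=pn$. Then $w'=np'+pn'=bp-an$ and $w''=bp'-an'$. At any zero of $w'$ we must have $p'<0<n'$, and so $w''<0$. Since $w(0)=w(1)$, the derivative $w'$ has exactly one zero $x_w$, and changes sign there from positive to negative. The italicized statement now gives $n'>0$ on $[0,x_w]$ and $p'<0$ on $[x_w,1]$.

If $p'\le0$ everywhere, take $x_p=0$. Otherwise let $x_p\in(0,x_w)$ be the last zero of $p'$. Then $\rho(x_p+)\le0$ and $n'(x_p)>0$, so $x_p<x_J$ by (iii).

If $p'$ were negative somewhere before $x_p$, its next zero would have $\rho\ge0$ and $n'>0$, contrary to (iv). So $p'\ge0$ and $E\ge a/p>0$ on $[0,x_p]$. On this interval

$$
\rho''-\varepsilon^{-2}(p+n)\rho=E(p'+n')\ge0,
$$

and the maximum principle gives $\rho\le0$. ∎

By the swap we may assume $\beta\ge\alpha$. Then

$$
G=\beta-\alpha-2Ap'\ge0\qquad\text{on }[x_p,1].
$$

Let $y=\min(x_p,x_-)$. We have $y>0$ and $Ap>Bn$ on $[y,x_-]$. This follows from Lemma 5 if $y=x_-$, and from Lemma 7(1) otherwise. Put

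$$
q=\max(-Q_L,0),\qquad n_*=n(y),\qquad d=B-Aq/n_* .
$$

Since $\rho\le0$, we have $p\le n+q$ on $[0,y]$. Therefore

$$
Bn_*<Ap(y)\le A(n_*+q)=(A-d+B)\,n_* . \tag{11}
$$

In particular $d<A$. If $Q_L<0$, neutrality at $0$ and Lemma 8 also give

$$
0<n_0\le p-q\le n\le n_*\qquad\text{on }[0,y]. \tag{12}
$$

**Case $d\le0$.** Here $Q_L<0$, and $Ap>Aq\ge Bn_*\ge Bn$ on $[0,y]$. So $Ap>Bn$ on all of $[0,x_-]$. Lemma 6 with $h\equiv0$ on $[0,x_-]$ gives $f(x_-)>0$ or $\Psi(x_-)>A$. Both contradict Lemma 5.

**Case $d>0$.** We choose $h$ on $[0,y]$ as follows.

* If $Q_L\ge0$, take $h\equiv d=B$ and $\lambda=0$. Then $\mathcal R=(A-B)p-2B\rho\ge0$.
* If $Q_L<0$, take $\lambda=d/n_*$ and $h=d-\lambda(p-q)$. By (12), $0\le h\le d$, and Lemma 8 gives $h'\le0$. Substituting $\rho=p-n-q$ and $B=d+Aq/n_*$, we get
$$
\mathcal R=(A-d)\Big(p-\frac{qn}{n_*}\Big)-2h\rho\ge0 .
$$

In both cases $h(0)\le d<A$ and $2h(0)\le A+B$. Since $\xi E\ge0$, Lemma 6 gives

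$$
f(y)>0\qquad\text{or}\qquad\Psi(y)>A-d>0 .
$$

By Lemma 5 this forces $y<x_-$. Lemma 7(2) with $t=A-d$ then gives $(A-d+B)n_*<Ap(y)$, contradicting (11). This completes the proof of Theorem A. ∎

## 5. Many steady states

It is convenient to work on an interval $[0,L]$. Rescaling to $[0,1]$ replaces $(\varepsilon,I)$ by $(\varepsilon/L,LI)$ and does not change $V$.

### 5.1 The reduced problem

Suppose $\inf Q>0$. Every solution of (1) satisfies $(pn)'=bp-an$. Imposing $\rho=0$ and writing $w=pn$, we obtain the reduced problem

$$
\begin{gathered}
w'=Ip-a(2p+Q),\qquad w(0)=w(L)=\nu,\\
p=\tfrac12\Big(\sqrt{Q^2+4w^+}-Q\Big),\qquad n=p+Q .
\end{gathered} \tag{13}
$$

The right side of the differential equation is Lipschitz in $w$ and strictly decreasing in $a$. So, starting from $w(0)=\nu$, the value $w(L)$ is strictly decreasing in $a$. The condition $w(L)=\nu$ is the analogue of the monotone matching equation of [13].

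For $I>0$, we have $w(L)>\nu$ when $a=0$ and $w(L)<\nu$ when $a=I/2$. Hence (13) has a unique solution, and $0<a<I/2$. This solution is positive, because $w'=-aQ<0$ wherever $w\le0$. For $I=0$ the unique solution is $a=0$, $w\equiv\nu$.

By uniqueness, the solution depends continuously on $I\ge0$. So does the reduced voltage

$$
V_0(I)=b\int_0^L\frac{dx}{n},\qquad b=I-a .
$$

The next lemma passes from (13) to (1); compare [4].

**Lemma 9.** *Given $I_*,R,\eta>0$, there is $\delta>0$ with the following property. Suppose $\varepsilon<\delta$, $\|\tilde Q\|_\infty\le R$ and $\|\tilde Q-Q\|_{L^1}<\delta$. Then the ohmic problem for $\tilde Q$ has $[0,I_*]\subset\mathcal I$ and $|V-V_0|<\eta$ on $[0,I_*]$.*

*Proof.* Suppose the conclusion fails along sequences $\varepsilon_j\to0$ and $Q_j\to Q$. For each $j$ we have $0\in\mathcal I_j$ and $V_j(0)=0$. By (C) and the openness of $\mathcal I_j$, the branch continues from $I=0$ as long as $|V_j-V_0|<\eta$. So there are $I_j\in\mathcal I_j\cap[0,I_*]$ with

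$$
|V_j(I_j)-V_0(I_j)|=\eta . \tag{14}
$$

Lemma 1 applies to these solutions. By (3), we may pass to a subsequence along which $I_j,a_j,b_j,\Phi_j(L)$ converge and $U_j,W_j$ converge uniformly to positive functions $U,W$.

Put $\Gamma_j(x,t)=U_je^t-W_je^{-t}+Q_j$, and define $\Gamma$ likewise from $U,W,Q$. Then $\partial_t\Gamma_j\ge c>0$ uniformly. Let $\Phi_\infty(x)$ be the zero of $\Gamma(x,\cdot)$; it is bounded and measurable.

For $\zeta\in C_c^\infty(0,L)$, put $\zeta_j=\zeta+x\Phi_j(L)/L$, with limit $\zeta_\infty$. Testing (3) gives

$$
\int\Gamma_j(x,\Phi_j)(\Phi_j-\zeta_j)=-\varepsilon_j^2\int\Phi_j'(\Phi_j'-\zeta_j')\le\tfrac14\varepsilon_j^2\|\zeta_j'\|_2^2\to0 .
$$

Together with $\partial_t\Gamma_j\ge c$, this yields

$$
\limsup_j\|\Phi_j-\zeta_\infty\|_2\le c^{-1}\|\Gamma(\cdot,\zeta_\infty)\|_2 .
$$

Letting $\zeta_\infty\to\Phi_\infty$ boundedly and almost everywhere, we get $\Phi_j\to\Phi_\infty$ in $L^2$.

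So $p_j,n_j$ converge in $L^2$ to functions with $n=p+Q$ and $pn=UW$. The identity $(p_jn_j)'=b_jp_j-a_jn_j$ passes to the limit and gives (13). By (2), $V_j(I_j)\to V_0(\lim I_j)$, contradicting (14). ∎

### 5.2 An explicit limiting characteristic

Fix $r\ge1$, numbers $0=s_0<s_1<\dots<s_r$, and weights $\mu_0,\dots,\mu_r>0$. Put

$$
H(I)=I\sum_{j=0}^r\mu_je^{-Is_j},\qquad \gamma=\Big(\sum_{j=0}^r\mu_j\Big)^{-1},\qquad q_j=\Big(\gamma\sum_{i\le j}\mu_i\Big)^{1/2}.
$$

Then $0<q_0<\dots<q_r=1$. For large $\ell$, let $\nu=1/\ell$, and let $Q$ consist of the following $r+2$ layers, listed from left to right.

| Layer | Value of $Q$ | Length |
|---|---|---|
| $j=0,\dots,r-1$ | $q_j$ | $q_j(s_{j+1}-s_j)$ |
| long layer $[X_0,X_1]$ | $1$ | $\ell$ |
| last layer | $\gamma\ell^3/4$ | $1$ |

This profile is positive and increasing. Physically, the first layers control the supply of holes and the last layer blocks their exit. The holes that accumulate lower the resistance of the long layer.

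**Proposition 10.** *For each fixed $I>0$,*

$$
\lim_{\ell\to\infty}\frac{V_0(I)}{\ell}=I\,\Big(1-H(I)^{-1/2}\Big)^+ .
$$

*Proof.* Put $\kappa=I-2a\in(0,I)$, so that $w'=\kappa p-aQ$. Since $p\le\sqrt w$, we have $(\sqrt w)'\le I/2$. Hence $w=O(\ell^2)$ and $p=O(\ell)$ everywhere. Values of $p$ at $X_0$ and $X_1$ are taken from inside the long layer.

*The last layer.* Here $p\le w/Q=O(1/\ell)$. Integrating across the layer gives

$$
w(X_1)=\tfrac14\gamma a\ell^3+O(1/\ell).
$$

So $a\ell$ is bounded, and $\kappa,b\to I$. Pass to a subsequence along which $\gamma a\ell\to\tau^2I^2$, with $\tau\ge0$. Since $w=p(p+1)$ in the long layer,

$$
2p(X_1)/\ell\to\tau I. \tag{15}
$$

*The first $r$ layers.* Use the variable $s=\int_0^xdx/Q$, in which layer $j$ is $(s_j,s_{j+1})$. The function $\hat w=\ell w$ satisfies

$$
\frac{d\hat w}{ds}=\kappa\frac Qn\,\hat w-a\ell\,Q^2,\qquad\hat w(0)=1 .
$$

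Thus $0<\hat w\le e^{Is}$, and so $Q/n\to1$ uniformly. It follows that

$$
\hat w(X_0)\to e^{Is_r}\Big(1-\frac{\tau^2I^2}{\gamma}\int_0^{s_r}Q^2e^{-Is}\,ds\Big).
$$

Summation by parts gives

$$
\int_0^{s_r}Q^2e^{-Is}\,ds+\frac{e^{-Is_r}}{I}=\frac{\gamma H(I)}{I^2}.
$$

Hence the function $Y=p-a/\kappa$ on the long layer satisfies

$$
\ell\,Y(X_0)\to e^{Is_r}\big(1-\tau^2H(I)\big). \tag{16}
$$

*The long layer.* Here $(2p+1)Y'=\kappa Y$, so $Y$ has constant sign. If $\tau^2H(I)>1$, then $Y<0$ for large $\ell$. In that case $p(X_1)\to0$, and (15) gives $\tau=0$, which is absurd. Thus $\tau\le H(I)^{-1/2}$.

Suppose this inequality is strict. By (16), $Y(X_0)$ is positive and of exact order $1/\ell$. Also $Y$ increases and is $O(\ell)$. Integrating $\kappa=(2Y+1+2a/\kappa)Y'/Y$ gives

$$
\kappa\ell=2\big(Y(X_1)-Y(X_0)\big)+\Big(1+\frac{2a}\kappa\Big)\ln\frac{Y(X_1)}{Y(X_0)}=2p(X_1)+O(\ln\ell).
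$$

By (15), $\tau=1$ in this case.

*The voltage.* In the long layer,

$$
\frac bn=\kappa-2p'+\frac{p'}{1+p}.
$$

The other layers contribute $O(1)$ to $V_0$, because $n\ge Q$. Therefore $V_0=\kappa\ell-2p(X_1)+O(\ln\ell)$, and $V_0/\ell\to I(1-\tau)$.

Since $V_0\ge0$, we have $\tau\le1$. Altogether $\tau=\min(1,H(I)^{-1/2})$, independently of the subsequence. ∎

### 5.3 Proof of Theorem B

Take $r=k-2$ and

$$
\mu_0=2\cdot10^{-2r},\qquad s_j=10^{2(j-r)},\quad \mu_j=3s_j\quad(1\le j\le r).
$$

Then

$$
H(I)=\mu_0I+3\sum_{j=1}^r(Is_j)e^{-Is_j}.
$$

We evaluate $H$ at $I=10^i$ for $i=0,1,\dots,2r$.

* If $i$ is even and $i<2r$, one term equals $3/e$, so $H>1$.
* If $i=2r$, the first term equals $2$, so $H>1$.
* If $i$ is odd, then $H\le0.2+3\sum_{m\in2\mathbb Z+1}10^me^{-10^m}<0.2+3(0.102)<1$.

By Proposition 10, $V_0(10^i)/\ell$ has a positive limit for even $i$ and tends to $0$ for odd $i$. Also $V_0(0)=0$. So we can fix $\ell$ large and $\theta>0$ such that $V_0(10^i)>4\theta$ for even $i$, while $V_0<\theta$ at $I=0$ and at $I=10^i$ for odd $i$.

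Apply Lemma 9 with $I_*=10^{2r}$ and $\eta=\theta$. At the $2r+2$ points $0,1,10,\dots,10^{2r}$, the continuous function $V(I)$ is alternately below $2\theta$ and above $3\theta$. It therefore takes each value in $\mathcal V=[2\theta,3\theta]$ at least $2r+1=2k-3$ times. Different currents give different solutions. ∎

Theorem B gives a lower bound on the number of steady states. We make no claim that $2k-3$ is optimal for $k\ge3$, nor about the dynamical stability of these states.
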